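\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Ground state of NLS with Hardy potential]{Uniqueness of the ground state for NLS with Hardy potential by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukherjee-Nam-Nguyen that the stationary focusing NLS with the critical Hardy potential has exactly one positive radial solution in the energy space. Given two solutions, an antisymmetric combination of their Pohozaev functions can have neither a positive local maximum nor a negative local minimum, and this forces the solutions to agree. The proof needs no shooting, no monotonicity of the quotient of the solutions, no asymptotic formula at the origin and no decay beyond what the energy space provides. It also covers all subcritical coupling constants.
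\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:GS}
-\Delta Q-c_*|x|^{-2}Q+Q=Q^{p-1},\qquad x\in\R^d,
\end{equation}
for the profile of a standing wave of the focusing nonlinear Schr\"odinger equation (NLS) with Hardy potential. Throughout,
\[
d\ge3,\qquad 2<p<2^*=\frac{2d}{d-2},\qquad c_*=\frac{(d-2)^2}{4}.
\]
By Hardy's inequality, $c_*$ is the largest constant $c$ for which $-\Delta-c|x|^{-2}\ge0$.

Without the potential, uniqueness of the positive radial solution was proved by Kwong \cite{Kwong}, after work of Coffman \cite{Coffman} and McLeod-Serrin \cite{McLSer}. Methods based on Pohozaev type identities were then developed by Yanagida \cite{Yanagida}, Kwong-Li \cite{KwoLi}, Kabeya-Tanaka \cite{KabTan} and Shioji-Watanabe \cite{SW13,SW16}. Fukaya \cite{Fukaya} refined the criterion of \cite{SW16} to allow more singular coefficients.

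For \eqref{eq:GS}, uniqueness is the main theorem of Mukherjee-Nam-Nguyen \cite[Theorem 1]{MNN}, who adapted the method of \cite{SW13}. They used it to identify the optimizers of the Hardy-Gagliardo-Nirenberg inequality and the minimal mass blow-up solutions; we do not revisit these applications. When $c_*$ is replaced by a smaller constant $c$, there are also recent shooting proofs, by Yang-Zeng-Zhang \cite{YZZ} for $0<c<c_*$ and by Liu-Sun-Zou \cite{LSZ} for all $c<c_*$. The latter paper treats sign-changing solutions as well.

The shortest earlier route that we know is the Shioji-Watanabe scheme, as presented in \cite[Section 3]{MNN} and \cite[Section 3]{Fukaya}. For \eqref{eq:GS} it consists in proving that
\begin{itemize}
\item[(a)] $v=|x|^{(d-2)/2}Q$ has a finite positive limit $v(0)$, with a bound on its derivative (in \cite{MNN} the limit is taken from Trachanas-Zographopoulos \cite{TraZog});
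\item[(b)] $v$ and its derivative decay fast enough at infinity;
\item[(c)] $v(0)$ determines the solution, although the equation is singular at $0$;
\item[(d)] the Pohozaev function of every solution is positive;
\item[(e)] the quotient of two distinct solutions is strictly monotone.
\end{itemize}
A comparison of the two Pohozaev functions then gives a contradiction. Our purpose is to show that (a), (b), (c) and (e) can be dispensed with. Uniqueness follows from (d), an elementary gradient bound and the second derivative test.

\section{Main result}

Let $H$ be the Friedrichs extension of $-\Delta-c_*|x|^{-2}$. Its form domain $\cQ\subset L^2(\R^d)$ is the Hilbert space obtained by completing $H^1(\R^d)$, or equivalently $C_c^\infty(\R^d\setminus\{0\})$, in the norm
\[
\|u\|_{\cQ}^2=\int_{\R^d}\Big(|\nabla u|^2-\frac{c_*}{|x|^2}u^2+u^2\Big)dx .
\]
We recall that the embedding $\cQ\subset L^p(\R^d)$ is continuous for $2<p<2^*$; see Brezis-V\'azquez \cite{BreVaz} and Frank \cite[Theorem 1.2]{Frank}. A nonnegative $Q\in\cQ$ is a solution of \eqref{eq:GS} if
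\begin{equation}\label{eq:weak}
\langle Q,\varphi\rangle_{\cQ}=\int_{\R^d}Q^{p-1}\varphi\,dx\qquad\forall\varphi\in\cQ .
\end{equation}
By density, this is the same as requiring \eqref{eq:GS} in the sense of distributions on $\R^d\setminus\{0\}$.

\begin{theorem}[Existence and uniqueness, {\cite[Theorem 1]{MNN}}]\label{thm:main}
For every $d\ge3$ and $2<p<2^*$, the equation $HQ+Q=Q^{p-1}$ has exactly one positive radial solution in $\cQ$.
\end{theorem}

Here is the idea of the proof. A change of variables turns the radial equation into $y''=Vy-y^{p-1}$ on $(0,\infty)$, with $V$ increasing. The energy $E_y=(y')^2-Vy^2+\frac2py^p$ therefore decreases to zero, and so it is positive. For two solutions $y$ and $z$ we consider
\[
X=\frac zy\,E_y-\frac yz\,E_z .
\]
At every critical point of $X$ one has
\begin{equation}\label{eq:key}
X''=\frac p2\Big(\frac{E_y}{y^2}+\frac{E_z}{z^2}\Big)X .
\end{equation}
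Since $X$ vanishes at both ends of the half-line, it vanishes identically, and this gives $y=z$.

The objects in this argument are known. The substitution and the energy are of the kind used in \cite{KwoLi,KabTan}, and $E_y$ is twice the Pohozaev function of \cite{SW13,MNN}. The function $X$ is $y/z$ times the comparison function $(z/y)^2E_y-E_z$ used in \cite{KabTan,SW16,MNN,Fukaya}. Formula \eqref{eq:X} below corresponds to Fukaya's way of writing that function near the origin. For the linearized equation, a first order system coupling a Wronskian to the variation of the energy is used in \cite{LSZ}, within a shooting argument. Our contribution is to use \eqref{eq:key} as a maximum principle, and to observe that with the antisymmetric normalization the boundary conditions follow from the finite energy assumption, with no information on $z/y$.

\medskip
\noindent\textbf{Organization of the paper.} Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:ext}, which is not needed for that proof, adds the few lines required for $c<c_*$.

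\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item All functions are real-valued, and $\cQ_\rad$ is the subspace of radial functions in $\cQ$. For these we write $u(r)$ with $r=|x|$.
\item Derivatives in $r$ are denoted by subscripts, and derivatives in the variable $t$ of \eqref{eq:change} by primes.
\item We write $f\lesssim g$ if $f\le Cg$, where $C$ may depend on the parameters and on the solutions considered, but not on $r$, $t$ or $n$.
\end{itemize}

\section{Ground state problem}\label{sec:proof}

\subsection{Existence of a ground state}\label{sec:exist}
This part is the standard radial compactness argument of Strauss \cite{Strauss}.

\begin{lemma}[Radial bound]\label{lem:radial}
Every $u\in\cQ_\rad$ is continuous for $r>0$, and for $0<\eps\le\frac12$,
\begin{equation}\label{eq:radial}
|u(r)|\le C_{d,\eps}\,r^{-\frac{d-2}{2}-\eps}\,\|u\|_{\cQ}\qquad\forall r>0 .
\end{equation}
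\end{lemma}

\begin{proof}
Averaging over rotations is a contraction of $\cQ$, so the radial functions in $C_c^\infty(\R^d\setminus\{0\})$ are dense in $\cQ_\rad$, and it suffices to prove \eqref{eq:radial} for them. With $v=r^{(d-2)/2}u$, an integration by parts gives
\[
\|u\|_{\cQ}^2=|\mathbb S^{d-1}|\int_0^\infty(v_r^2+v^2)\,r\,dr .
\]
Hence $rv(r)^2\le2\int_r^\infty|v(s)v_r(s)|\,s\,ds\le C_d\|u\|_{\cQ}^2$, which settles the case $r\ge1$. For $r<1$ the Cauchy-Schwarz inequality gives $|v(r)-v(1)|\le C_d|\log r|^{1/2}\|u\|_{\cQ}$.
\end{proof}

Let $\{u_n\}$ be a minimizing sequence for
\[
S=\inf\big\{\|u\|_{\cQ}^2:\ u\in\cQ_\rad,\ \|u\|_{L^p}=1\big\}>0 .
\]
By density we may take $u_n\in H^1(\R^d)$, and then replace $u_n$ by $|u_n|$. A subsequence converges weakly in $\cQ_\rad$ to some $u\ge0$. It also converges pointwise, since point evaluations are bounded functionals by \eqref{eq:radial}. As $p<2^*$, the bound \eqref{eq:radial} with small $\eps$ dominates $u_n^p$ by a fixed locally integrable function. With $\eps=\frac12$ it gives
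\[
\int_{|x|>R}u_n^p\,dx\le\|u_n\|_{L^2}^2\,\sup_{r>R}u_n(r)^{p-2}\lesssim R^{-\frac{(d-1)(p-2)}{2}} .
\]
Thus $\|u\|_{L^p}=1$, and $u$ is a minimizer. Its Euler-Lagrange equation says that $Q=S^{1/(p-2)}u$ satisfies \eqref{eq:weak} for radial $\varphi$. Neither side of \eqref{eq:weak} changes when $\varphi$ is averaged over rotations, so $Q$ is a solution.

Any nonzero solution $0\le Q\in\cQ_\rad$ is continuous on $(0,\infty)$ and satisfies
\begin{equation}\label{eq:ODE}
Q_{rr}+\frac{d-1}{r}Q_r+\frac{c_*}{r^2}Q=Q-Q^{p-1}
\end{equation}
there in the sense of distributions. Hence $Q\in C^2((0,\infty))$. A zero at some $r>0$ would be a double zero and would force $Q\equiv0$. So $Q>0$, and the existence part of Theorem \ref{thm:main} is proved.

\subsection{Change of variables and a-priori estimates}
The condition $2<p<2^*$ says exactly that
\[
\alpha:=\frac{2d-(d-2)p}{2(p+2)}\in\Big(0,\frac12\Big).
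\]
Put $m=\frac1{2\alpha}-1>0$. To a positive radial solution $Q\in\cQ$ we associate the function
\begin{equation}\label{eq:change}
y(t)=r^{\frac{d-2}{2}+\alpha}Q(r),\qquad t=\frac{r^{2\alpha}}{2\alpha}\in(0,\infty).
\end{equation}
In terms of $v=r^{(d-2)/2}Q$ and $D=r\frac{d}{dr}$, equation \eqref{eq:ODE} reads $D^2v=r^2v-r^{(p+2)\alpha}v^{p-1}$. Since $y=r^\alpha v$ and $\frac d{dt}=r^{-2\alpha}D$, we have $y''=r^{-3\alpha}(D^2-\alpha^2)v$. Therefore
\begin{equation}\label{eq:y}
y''=Vy-y^{p-1},\qquad V(t)=(2\alpha t)^{2m}-\frac1{4t^2}.
\end{equation}
Note that $V'>0$.

\begin{lemma}[A-priori estimates]\label{lem:apriori}
We have $y(t)\to0$ as $t\to0$, $t^my\in L^2(0,\infty)$, and
\begin{equation}\label{eq:grad}
|y'(t)|\lesssim(t^{-1}+t^m)\,y(t)\qquad\forall t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:radial} with $\eps<\alpha$. The second follows from $(2\alpha t)^{2m}y^2\,dt=Q^2r^{d-1}dr$.

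For the third, fix $t>0$ and let $k=C(t^{-1}+t^m)$, with $C$ independent of $t$ and so large that $V\le k^2$ on $[t/2,3t/2]$. On this interval $f:=k^2y-y''\ge0$. For $s=\pm t/2$, variation of constants gives
\[
y(t)\cosh(ks)+y'(t)\frac{\sinh(ks)}{k}
=y(t+s)+\int_0^s\frac{\sinh(k(s-\sigma))}{k}f(t+\sigma)\,d\sigma>0 .
\]
Hence $|y'(t)|/y(t)\le k\coth(kt/2)\le k+2/t$.
\end{proof}

\subsection{Uniqueness of the ground state}\label{sec:unique}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Let $Q,\widetilde Q\in\cQ$ be positive radial solutions, and let $y,z$ correspond to them by \eqref{eq:change}. Define
\[
E_y=(y')^2-Vy^2+\frac2p\,y^p,\qquad W=yz'-zy',\qquad X=\frac zy\,E_y-\frac yz\,E_z ,
\]
where $E_z$ is defined like $E_y$.

\medskip
\noindent\textbf{Step 1: Identities.} Equation \eqref{eq:y} gives
\begin{equation}\label{eq:EW}
E_y'=-V'y^2,\qquad E_z'=-V'z^2,\qquad W'=yz\,(y^{p-2}-z^{p-2}).
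\end{equation}
In $X$ the two terms containing $V$ cancel, leaving
\begin{equation}\label{eq:X}
X=yz\Big[\Big(\frac{y'}y\Big)^2-\Big(\frac{z'}z\Big)^2+\frac2p\,(y^{p-2}-z^{p-2})\Big]
=\frac2p\,W'-\Big(\frac{y'}y+\frac{z'}z\Big)W .
\end{equation}
When we differentiate the definition of $X$, the two terms containing $V'$ cancel as well. Since $(z/y)'=W/y^2$ and $(y/z)'=-W/z^2$, we get
\begin{equation}\label{eq:X'}
X'=AW,\qquad A:=\frac{E_y}{y^2}+\frac{E_z}{z^2}\in C^1((0,\infty)).
\end{equation}

\medskip
\noindent\textbf{Step 2: Behavior at infinity.} Since $t^m(y+z)\in L^2(0,\infty)$, there is a sequence $t_n\to\infty$ such that $\delta_n:=t_n^m(y+z)(t_n)\to0$. At $t=t_n$, the bounds \eqref{eq:grad} and $|V(t_n)|\lesssim t_n^{2m}$ give $|E_y|\lesssim t_n^{2m}y^2$, $|E_z|\lesssim t_n^{2m}z^2$ and $|W|\lesssim t_n^myz$. Thus
\begin{equation}\label{eq:infty}
|E_y(t_n)|+|E_z(t_n)|+|W(t_n)|+|X(t_n)|\lesssim\delta_n^2\to0 .
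\end{equation}
Because $V'>0$, the functions $E_y$ and $E_z$ are strictly decreasing, so they are positive by \eqref{eq:infty}. In particular $A>0$ on $(0,\infty)$.

\medskip
\noindent\textbf{Step 3: Behavior at the origin.} By \eqref{eq:change} and \eqref{eq:EW},
\[
W'\,dt=\big(Q^{p-1}\widetilde Q-\widetilde Q^{p-1}Q\big)\,r^{d-1}dr .
\]
By \eqref{eq:weak}, both $Q^{p-1}\widetilde Q$ and $\widetilde Q^{p-1}Q$ have integral $\langle Q,\widetilde Q\rangle_{\cQ}$ over $\R^d$. So $W'$ is integrable on $(0,\infty)$, with integral zero. Since $W(t_n)\to0$, it follows that $W(t)=\int_0^tW'(s)\,ds$.

As $t\to0$ we have $y,z\to0$, hence $W'(t)\to0$ and $W(t)=o(t)$. Now \eqref{eq:X} and \eqref{eq:grad} give
\begin{equation}\label{eq:zero}
\lim_{t\to0}X(t)=0 .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.} Suppose that $X\not\equiv0$. Exchanging $y$ and $z$ changes the sign of $X$, so we may assume that $X$ is positive somewhere. By \eqref{eq:infty} and \eqref{eq:zero}, for large $n$ the function $X$ attains a positive maximum over $(0,t_n]$ at an interior point $\tau$. As $X'(\tau)=0$ and $A>0$, we have $W(\tau)=0$. But then \eqref{eq:X'} and \eqref{eq:X} give
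\[
X''(\tau)=A(\tau)W'(\tau)=\frac p2\,A(\tau)X(\tau)>0,
\]
which is impossible at a maximum.

Thus $X\equiv0$. Then $W\equiv0$ by \eqref{eq:X'}, and the last identity in \eqref{eq:EW} gives $y=z$. Hence $Q=\widetilde Q$.
\end{proof}

\section{Extension to coupling constants \texorpdfstring{$c<c_*$}{c<c*}}\label{sec:ext}

The same proof gives the following known result; see \cite[Section 6]{MNN} and \cite{YZZ,LSZ}. The case $c=0$ is Kwong's theorem \cite{Kwong} for finite energy solutions in dimensions $d\ge3$.

\begin{theorem}[Subcritical coupling]
For every $d\ge3$, $2<p<2^*$ and $-\infty<c<c_*$, the equation $-\Delta Q-c|x|^{-2}Q+Q=Q^{p-1}$ has exactly one positive radial solution in $H^1(\R^d)$.
\end{theorem}

\begin{proof}
By Hardy's inequality, the form norm of $-\Delta-c|x|^{-2}+1$ is equivalent to the norm of $H^1(\R^d)$. It dominates $\|\cdot\|_{\cQ}$, so Lemma \ref{lem:radial} is still available. We repeat Section \ref{sec:proof} with this norm in place of $\|\cdot\|_{\cQ}$. Existence is obtained as before, and \eqref{eq:y} holds with
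\[
V(t)=(2\alpha t)^{2m}+\frac{\gamma}{t^2},\qquad\gamma=\frac{c_*-c}{4\alpha^2}-\frac14 .
\]
The sign of $V'$ was used only in Step 2, to show that the energies are positive. If $\gamma\le0$, then $V'>0$ and nothing changes.

Let $\gamma>0$. Then there is $t_*>0$ such that $V'<0$ on $(0,t_*)$ and $V'>0$ on $(t_*,\infty)$. Step 2 gives $E_y>0$ on $[t_*,\infty)$. Since $y(t)\to0$ as $t\to0$, we have $y''\ge\gamma y/(2t^2)$ on some interval $(0,\delta]$. There $y$ is convex and positive with limit $0$ at the origin, so $y'>0$ and
\[
\frac\gamma2\int_0^\delta\frac{y}{t^2}\,dt\le\int_0^\delta y''\,dt\le y'(\delta)<\infty .
\]
Consequently $y(s_n)/s_n\to0$ along some sequence $s_n\to0$, and
\[
E_y(s_n)\ge-V(s_n)y(s_n)^2\to0 .
\]
As $E_y$ is strictly increasing on $(0,t_*]$, it is positive there too. The same holds for $E_z$. Hence $A>0$, and Steps 3 and 4 finish the proof.
\end{proof}

\end{document}
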